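\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\rm I}}
\newcommand{\mmse}{{\rm mmse}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{c_{\rm L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Partial Decode and Forward Achieves the Low SNR Capacity of Parallel Relay Networks with a Weak Second Hop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The low SNR capacity and the minimum energy-per-bit of Gaussian parallel relay networks are determined exactly in a regime where the cut-set bound is not tight. For any number of relays and any distinct source-relay gains, the capacity is found for all relay-destination gains in an explicit simplex. It is achieved by splitting the message into layers that are decoded and beamformed by nested sets of relays, and it has a closed form when all layers are used. For two relays the simplex describes the set of networks in which this scheme is optimal, up to an explicit factor in one gain. The minimum energy-per-bit is found whenever the second hop is sufficiently weaker than the first. The results follow from a new upper bound based on the joint concavity of mutual information in two signal to noise ratios.
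\end{abstract}

\section{Introduction}

In the Gaussian parallel relay network of Schein and Gallager \cite{SG00,S01}, a source broadcasts to $N$ relays, which reach a destination through a multiple access channel. The two-relay case is called the diamond network. The model asks how nodes that hold different noisy versions of a signal should cooperate. When energy is the scarce resource, the relevant limits are the capacity at low signal to noise ratio (SNR) and the minimum energy-per-bit.

Parvaresh and Etkin \cite{PE12} studied both limits. They introduced superposition-partially-decode-and-forward (SPDF), which improves on decode-and-forward (DF) and bursty-amplify-and-forward (BAF). They also located the minimum energy-per-bit of the symmetric diamond network within a factor of 1.87. Their converse is the cut-set bound, which is met when every relay can decode at the full beamforming rate of the second hop. For a fixed parallel network, all the exact results that we know of in the literature meet the cut-set bound.

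When the source-relay gains differ, a natural strategy is to split the message into layers. Each relay decodes the layers that it can, and each layer is beamformed by the relays that know it. We call this scheme layered decode-and-forward (LDF). It discards information, since a weak relay overhears the layers intended for stronger relays and does nothing with them. The cut-set bound credits the network with that information. A matching converse must therefore show that no way of amplifying, quantizing or otherwise processing it is worth the energy.

In this work we prove such a converse for any number of relays. To illustrate, let $g_1<g_2$ be the power gains from the source to two relays, and let $h_1,h_2$ be the power gains from the relays to the destination. Suppose that
\begin{equation}
\label{eq:two_cond}
\kappa\,\frac{h_1}{g_1}+\frac{h_2}{g_2}\le 1,\qquad\text{where }\ \kappa=\frac{16(g_1+g_2)^2-g_1g_2}{g_2(g_2-g_1)},
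\end{equation}
and that $(\sqrt{h_1}+\sqrt{h_2})^2>g_1$, so that the first hop cannot support full beamforming. We show that the capacity at power $P$ per node is $cP/(2\ln 2)-O(P^2)$ bits, where
\begin{equation}
\label{eq:two_cap}
c=h_2-h_1\frac{g_1+g_2}{g_2-g_1}+2\sqrt{\frac{g_1g_2h_1}{g_2-g_1}\left(1-\frac{h_2}{g_2}+\frac{h_1}{g_2-g_1}\right)}.
\end{equation}
This value is strictly below the cut-set bound. In the other direction, LDF is strictly suboptimal whenever $h_1/g_1+h_2/g_2>1$.

For $N$ relays with arbitrary gains $g_1\le\dots\le g_N$, we show that the minimum energy-per-bit equals
\[
2\ln 2\;\min_{k}\left(\frac1{g_k}+\frac1{h_k+\dots+h_N}\right)
\]
whenever $(\sum_i 1/g_i)(\sum_i h_i)\le 1/4$, and also under a weaker condition.

The converse uses auxiliary receivers that observe the source at all SNRs above a threshold. A concavity argument shows that each of them need only be charged for the part of the message that it can decode. The remaining term is the error in estimating the total relay signal. We bound it with unbiased estimators built from the relays' own encoding functions.

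Section~\ref{sec:model} defines the model and Section~\ref{sec:ach} gives the LDF rate. Section~\ref{sec:upper} presents the new upper bound. We apply it to capacity in Section~\ref{sec:cap} and to energy-per-bit in Section~\ref{sec:energy}, and conclude in Section~\ref{sec:conc}. All proofs are in the appendices.

\subsection{Related work}

Most work on the Gaussian parallel network approximates its capacity. Niesen and Diggavi \cite{ND13} obtained a gap of 1.8 bits and a factor of 14 for symmetric networks, and a factor $O(\log^4N)$ for arbitrary gains. Chern and \"Ozg\"ur \cite{CO14} and Li and Kim \cite{LK15} obtained gaps of order $\log N$ with partial decode-and-forward. LDF is a scheme of the same kind, and we claim no novelty for it. Amplify-and-forward is optimal in certain limits with $N\to\infty$ \cite{GV05}. Energy-per-bit bounds based on cuts appear in \cite{EMZ06} for the relay channel and in \cite{SEPA12} for the diamond network with unequal gains.

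Converses stronger than the cut-set bound are known when one of the hops consists of noiseless links. Kang and Ulukus \cite{KU11} found the capacity of a discrete diamond channel with one noiseless relay and a noiseless second hop. A noiseless first hop is treated in \cite{KLC15,SK16}. A Gaussian first hop followed by noiseless links is treated in \cite{WOPS19,GLL26}, which build on the relay channel bounds of \cite{WBO19,EGN22}. In our setting both hops are noisy, and the bound has to be tight.

We use several existing ideas. Auxiliary receivers were developed as a general method in \cite{GN22}. The Ornstein--Uhlenbeck semigroup was applied to relay encoding functions in \cite{LO20}. The relation between mutual information and minimum mean square error (MMSE) is from \cite{GSV05}, and it yields the Gaussian broadcast converse in \cite{GWSV11}. Joint concavity in several SNRs is due to Payar\'o and Palomar \cite{PP09}. Our contribution is the way these tools are combined in Lemma~\ref{lem:int} and Theorem~\ref{thm:main}, and the exact results that follow.

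\subsection{Notation}

Vectors are written in boldface and $|\cdot|$ is the Euclidean length. For a random vector, $\norm{\bV}^2=\E|\bV|^2$ and $\mmse(\bV|G)=\norm{\bV-\E[\bV|G]}^2$. We write $x^+=\max(x,0)$. Mutual information $\I$ is in nats, and rates are in bits. Empty sums are zero.

\section{Communication model}
\label{sec:model}

Over a block of $n$ symbols, the $N\ge2$ relays and the destination receive
\[
\bY_i=\sqrt{g_i}\,\bX_S+\bZ_i,\quad i=1,\dots,N,\qquad\qquad \bY_D=\sum_{i=1}^N\sqrt{h_i}\,\bX_i+\bZ_D .
\]
The noise vectors are independent and standard Gaussian. The gains satisfy $0<g_1\le\dots\le g_N$ and $h_i>0$.

A code maps a message, uniform on $M\ge2$ values, to $\bX_S$. Relay $i$ sends a bounded measurable function $\bX_i$ of $\bY_i$, and the destination estimates the message from $\bY_D$. Our upper bounds allow each relay to use its whole received block. Our schemes need only one block of delay. The results therefore also hold for the strictly causal relays of \cite{PE12}.

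Let $C(P)$ be the capacity when every codeword and every possible relay output has squared length at most $nP$. Unequal powers can be absorbed in the gains. By timesharing $C$ is concave, so we can define the \emph{low SNR capacity}
\[
c=2\ln2\,\lim_{P\to0}\frac{C(P)}{P}.
\]
With this normalization a single link of gain $g$ has $c=g$.

The energy-per-bit of a code is $(\sup|\bX_S|^2+\sum_i\sup|\bX_i|^2)/\log_2M$. The \emph{minimum energy-per-bit} $\cE_b$ is the infimum of its limit superior over sequences of codes with vanishing error probability. For noise variance $N_0$, it is multiplied by $N_0$.

\section{Achievable rates}
\label{sec:ach}

In LDF, layer $k$ of the message is decoded by relays $k,\dots,N$, which forward it coherently. This is a time-division form of SPDF \cite[Theorem 3]{PE12} in which relay $i$ forwards only the first $i$ message levels. Let $r_k\ge0$ be the normalized rate of layer $k$. Let $q_{ik}\ge0$ be the normalized received power that relay $i$ devotes to it. Define
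\begin{equation}
\label{eq:primal}
\cL=\max\ \sum_{k}r_k\quad\text{subject to}\quad \sum_k\frac{r_k}{g_k}\le1,\quad r_k\le\Big(\sum_{i\ge k}\sqrt{q_{ik}}\Big)^2,\quad \sum_{k\le i}q_{ik}\le h_i .
\end{equation}
This is a convex program. For positive numbers $a_1,\dots,a_N$ we write throughout
\[
A_k=a_k+\dots+a_N .
\]

\begin{prop}
\label{prop:ach}
We have $C(P)\ge \cL P/(2\ln2)-O(P^2)$. Moreover,
\begin{equation}
\label{eq:dual}
\cL=\min\ \lambda+\sum_i\frac{h_i}{a_i}\quad\text{subject to}\quad \frac{\lambda}{g_k}+\frac1{A_k}\ge1,\quad k=1,\dots,N,
\end{equation}
where the minimum is over $\lambda\ge0$ and $a_i\in(0,\infty]$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

Here $\lambda$ is the price of source energy and $1/a_i$ is the price of the energy received from relay $i$. The constraints say that no layer can deliver a unit of rate for less than unit cost. We next show that, if $\lambda$ is not too large, no other scheme can do so either.

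\section{A new upper bound}
\label{sec:upper}

Fix a code. Write $\bX=\bX_S$, $\bU_i=\sqrt{h_i}\bX_i$ and $\bU=\sum_i\bU_i$, so that $\bY_D=\bU+\bZ_D$. For $t\ge0$ define an auxiliary receiver
\[
\bG_t=\sqrt t\,\bX+\bZ',\qquad J(t)=\I(\bX;\bG_t),
\]
where $\bZ'$ is standard Gaussian and independent of everything else.

\begin{lem}
\label{lem:tan}
For every $t>0$,
\[
\I(\bX;\bY_D)\le J(t)-tJ'(t)+\tfrac12\mmse(\bU|\bG_t).
\]
\end{lem}

Giving $\bG_t$ to the destination yields the same bound without the term $-tJ'(t)$. This term removes the credit for overheard information. Indeed, a good low SNR code that becomes decodable at $t=g$ has $J(t)$ linear below $g$ and constant above $g$. Its contribution to $J(t)-tJ'(t)$ is thus zero for $t<g$, and equals its rate for $t>g$.

Averaging Lemma~\ref{lem:tan} with the weight $\lambda/t^2$ turns these terms into the energy of the source.

\begin{lem}
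\label{lem:int}
Let $\lambda>0$ and $0<\zeta<1$. Let $G^*$ be any random vector such that $\I(\bX;G^*)\le J(\lambda/\zeta)$ and $\bZ_D$ is independent of $(\bX,\bU,G^*)$. Then
\begin{equation}
\label{eq:int}
2\I(\bX;\bY_D)\le\lambda\norm{\bX}^2+\int_\zeta^1\mmse(\bU|\bG_{\lambda/z})\,dz+\zeta\,\mmse(\bU|G^*).
\end{equation}
The inequality also holds for $\zeta=0$, with the last term omitted.
\end{lem}

To bound the estimation errors, we split each relay signal into a part determined by the codeword and a noise part:
\[
\bF_i=\E[\bU_i|\bX],\qquad \bV_i=\bU_i-\bF_i,\qquad v_i=\norm{\bV_i}^2 .
\]
The $\bV_i$ are conditionally independent given $\bX$, and $\norm{\bU_i}^2=\norm{\bF_i}^2+v_i$.

\begin{lem}
\label{lem:est}
For $t\ge g_i$ there is a function $f_{i,t}$ such that
\[
\E[f_{i,t}(\bG_t)|\bX]=\bF_i,\qquad \norm{f_{i,t}(\bG_t)-\bF_i}^2\le\frac{g_i}{t}\,v_i .
\]
\end{lem}

The lemmas are proved in Appendix~\ref{app:lem}. They lead to the following bound, which holds for every block length and at every SNR.

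\begin{thm}
\label{thm:main}
Let $\lambda\ge0$ and $a_1,\dots,a_N\in(0,\infty)$, and put $z_k=(1-1/A_k)^+$. Assume that
\begin{equation}
\label{eq:hyp}
g_kz_k\le\lambda\quad\text{for all }k,\qquad\text{and}\qquad \sum_{k=1}^Nz_k\le\frac14 .
\end{equation}
Then every code satisfies
\[
2\I(\bX_S;\bY_D)\le\lambda\norm{\bX_S}^2+\sum_{i=1}^N\frac{h_i}{a_i}\norm{\bX_i}^2 .
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The first condition in \eqref{eq:hyp} is exactly the constraint of \eqref{eq:dual}. The second ensures that any noise forwarded by the relays costs at least as much as it can gain.

\section{Capacity in the asymptotic low SNR regime}
\label{sec:cap}

\subsection{Parallel network with $N$ relays}

Let
\[
\Lambda=\Big(4\sum_{i=1}^N\frac1{g_i}\Big)^{-1}.
\]

\begin{thm}
\label{thm:cap}
(a) If \eqref{eq:dual} has a minimizer with $\lambda\le\Lambda$, then $c=\cL$. More precisely,
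\[
\frac{\cL P}{2\ln2}-O(P^2)\le C(P)\le\frac{\cL P}{2\ln2}.
\]
(b) Let $g_1<\dots<g_N$. The hypothesis of (a) holds whenever
\begin{equation}
\label{eq:simplex}
\frac{h_N}{g_N}+\sum_{k<N}\frac{h_k}{g_{k+1}-g_k}\left(\frac{g_kg_{k+1}}{\Lambda^2}-1\right)\le1 .
\end{equation}
(c) Under the conditions of (b), the low SNR limit of the cut-set bound equals $c$ if and only if $(\sum_i\sqrt{h_i})^2\le g_1$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:cap}.
\end{proof}

For a given first hop, \eqref{eq:simplex} is a simplex of second-hop gains with a vertex at $h_N=g_N$. The cut-set bound is tight only in the corner of this simplex where plain DF achieves the full beamforming rate.

The capacity has a closed form when all the layers are used. Define
\[
\alpha=\sum_{k<N}\frac{g_kg_{k+1}h_k}{g_{k+1}-g_k},\qquad
\beta=1-\frac{h_N}{g_N}+\sum_{k<N}\frac{h_k}{g_{k+1}-g_k},\qquad
\gamma=h_N-\sum_{k<N}h_k\frac{g_k+g_{k+1}}{g_{k+1}-g_k}.
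\]
In this notation \eqref{eq:simplex} reads $\alpha\le\beta\Lambda^2$.

\begin{cor}
\label{cor:closed}
Let $g_1<\dots<g_N$ and assume \eqref{eq:simplex}. If some maximizer of \eqref{eq:primal} has $r_k>0$ for all $k$, then
\[
c=\gamma+2\sqrt{\alpha\beta}.
\]
For every $N$ these assumptions hold on a nonempty open subset of the $2N$-dimensional space of gains.
\end{cor}
\begin{proof}
See Appendix~\ref{app:closed}.
\end{proof}

\subsection{Asymmetric diamond network with two relays}

For two relays we can also bound the set on which LDF is optimal from the outside.

\begin{thm}
\label{thm:two}
Let $N=2$ and $g_1<g_2$.

(a) Assume \eqref{eq:two_cond}. If $(\sqrt{h_1}+\sqrt{h_2})^2\le g_1$, then $c=(\sqrt{h_1}+\sqrt{h_2})^2$. Otherwise $c$ is given by \eqref{eq:two_cap}.

(b) If $h_1/g_1+h_2/g_2>1$, then $c>\cL$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

The two conditions differ only by the factor $\kappa$ on $h_1$, which decreases to 16 as $g_2/g_1\to\infty$.

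As an example, take $(g_1,g_2)=(1,4)$ and $(h_1,h_2)=(0.015,2)$. Then $\kappa=33$ and \eqref{eq:two_cond} holds. DF through both relays achieves $1$, and the better relay alone achieves $2$. The capacity is $c\approx2.176$, while the cut-set bound is approximately $2.230$.

\section{The Minimum Energy-Per-Bit}
\label{sec:energy}

Let $H_k=h_k+\dots+h_N$ and
\begin{equation}
\label{eq:estar}
e_\star=\min_{1\le k\le N}\left(\frac1{g_k}+\frac1{H_k}\right).
\end{equation}
The $k$th term is the normalized energy of DF through relays $k,\dots,N$. In the next theorem the gains $g_i$ need not be distinct.

\begin{thm}
\label{thm:energy}
If
\begin{equation}
\label{eq:econd}
\sum_{k=1}^N\left(1-\frac1{e_\star H_k}\right)^+\le\frac14,
\end{equation}
then $\cE_b=2e_\star\ln2$. Condition \eqref{eq:econd} holds if $\sum_i1/g_i\le e_\star/4$, and in particular if $(\sum_i1/g_i)(\sum_ih_i)\le1/4$.

If the minimum in \eqref{eq:estar} is attained at some $k\ge2$, then the cut-set lower bound on $\cE_b$ is strictly smaller than $2e_\star\ln2$.
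\end{thm}
\begin{proof}
See Appendix~\ref{app:energy}.
\end{proof}

Under \eqref{eq:econd}, the relays with index below the minimizing $k$ can therefore be switched off at no loss, although all their gains are positive. Such behavior was established in \cite{SEPA12} for asynchronous communication. Theorem~\ref{thm:energy} shows that it also occurs in the synchronous model.

\section{Conclusion}
\label{sec:conc}

We determined the low SNR capacity of Gaussian parallel relay networks with any number of relays, on an explicit full-dimensional set of gains where the cut-set bound is loose. On this set, partial decoding followed by beamforming is optimal among all relaying strategies. The same bound gives the exact minimum energy-per-bit when the second hop is sufficiently weak.

The problem is not settled for all gains. We do not claim that the constant $1/4$ in Theorem~\ref{thm:main} is the best possible, and the range between the two conditions of Theorem~\ref{thm:two} remains open. Our results do not improve those of \cite{PE12} for the symmetric diamond network. When the second hop is strong, Theorem~\ref{thm:two}(b) shows that decoding alone is not enough, and we have not identified the optimal scheme there.

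\appendices

\section{Proof of Proposition~\ref{prop:ach}}
\label{app:ach}

Divide the block into $N$ equal slots. In slot $k$ the source sends layer $k$ with power $NPr_k/g_k$. Relays $i\ge k$ decode it and, one block later, send a common codeword with powers $NPq_{ik}/h_i$. The constraints in \eqref{eq:primal} give average power at most $P$ at every node. They also give SNR at least $NPr_k$ on both hops. The rate is $\sum_k\frac1{2N}\log_2(1+NPr_k)$, which proves the first claim.

For the second claim, attach a multiplier $\lambda$ to the source constraint and $1/a_i$ to the power constraint of relay $i$. These constraints can be met strictly, so strong duality holds and the dual minimum is attained. By the Cauchy--Schwarz inequality, the infimum of $\sum_{i\ge k}q_{ik}/a_i$ subject to $(\sum_{i\ge k}\sqrt{q_{ik}})^2\ge r_k$ is $r_k/A_k$. After optimizing over $q$, the Lagrangian is
\[
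\lambda+\sum_i\frac{h_i}{a_i}+\sum_kr_k\left(1-\frac\lambda{g_k}-\frac1{A_k}\right).
\]
Its supremum over $r\ge0$ is finite exactly under the constraints of \eqref{eq:dual}. This proves \eqref{eq:dual}.

We record the optimality conditions for later use. If all the $a_i$ are finite, complementary slackness and the equality case of Cauchy--Schwarz show that an optimal primal-dual pair satisfies
\begin{equation}
\label{eq:kkt}
q_{ik}=\frac{r_ka_i^2}{A_k^2},\qquad h_i=a_i^2\sum_{k\le i}\frac{r_k}{A_k^2},\qquad \frac\lambda{g_k}+\frac1{A_k}=1\ \text{ whenever }r_k>0 .
\end{equation}

\section{Proofs of Lemmas~\ref{lem:tan}, \ref{lem:int} and \ref{lem:est}}
\label{app:lem}

We use the following known result.

\begin{prop}[\cite{GSV05,PP09}]
\label{prop:pp}
Let $\bW$ be a bounded random vector. Let $O_j=\sqrt{\sigma_j}\,W_j+Z_j$, with independent standard Gaussian $Z_j$, and let $K$ be the conditional covariance matrix of $\bW$ given $\mathbf O$. For positive $\sigma_j$,
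\[
\frac{\partial\,\I(\bW;\mathbf O)}{\partial\sigma_j}=\frac12\E[K_{jj}],\qquad \frac{\partial^2\I(\bW;\mathbf O)}{\partial\sigma_j\partial\sigma_l}=-\frac12\E[K_{jl}^2].
\]
\end{prop}

The matrix $[K_{jl}^2]$ is positive semidefinite by the Schur product theorem. Hence $\I(\bW;\mathbf O)$ is jointly concave in the $\sigma_j$. Since $\bW$ is bounded, dominated convergence extends this function and its gradient continuously to all $\sigma_j\ge0$.

\begin{proof}[Proof of Lemma~\ref{lem:tan}]
By Proposition~\ref{prop:pp}, the function
\[
\Phi(t,u)=\I(\bX,\bU;\ \sqrt t\,\bX+\bZ',\ \sqrt u\,\bU+\bZ_D)
\]
is concave on $[0,\infty)^2$. It satisfies
\[
\Phi(t,0)=J(t),\qquad \partial_u\Phi(t,0)=\tfrac12\mmse(\bU|\bG_t),\qquad \Phi(0,1)\ge\I(\bX;\bY_D).
\]
The tangent plane at $(t,0)$ lies above $\Phi$ at the point $(0,1)$. This is the claimed inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
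Let $\tau=\lambda/\zeta$. Multiply the inequality of Lemma~\ref{lem:tan} by $\lambda/t^2$ and integrate over $[\lambda,\tau]$. We use $(J-tJ')/t^2=-(J/t)'$ and substitute $z=\lambda/t$. The result is
\begin{equation}
\label{eq:tel}
(1-\zeta)\,\I(\bX;\bY_D)\le J(\lambda)-\zeta J(\tau)+\frac12\int_\zeta^1\mmse(\bU|\bG_{\lambda/z})\,dz .
\end{equation}
The Gaussian maximum entropy bound and $\ln(1+x)\le x$ give $J(\lambda)\le\lambda\norm{\bX}^2/2$. They also give
\[
\I(\bX;\bY_D)\le\I(\bX;G^*)+\I(\bU;\bY_D|G^*)\le J(\tau)+\tfrac12\mmse(\bU|G^*).
\]
Adding $\zeta$ times this inequality to \eqref{eq:tel} proves \eqref{eq:int}. For the last claim, drop the term $-\zeta J(\tau)\le0$ from \eqref{eq:tel} and let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Write $\bU_i=f_i(\bY_i)$ and $\rho=\sqrt{g_i/t}$. With $\bZ$ standard Gaussian, define
\[
f_{i,t}(\mathbf y)=\E f_i\big(\rho\,\mathbf y+\sqrt{1-\rho^2}\,\bZ\big).
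\]
Fix $\bX=\mathbf x$ and let $\phi(\cdot)=f_i(\sqrt{g_i}\,\mathbf x+\cdot)$. Then $f_{i,t}(\bG_t)=(T_\rho\phi)(\bZ')$, where $T_\rho$ is the Ornstein--Uhlenbeck operator. This operator multiplies the Hermite component of degree $j$ by $\rho^j$. It therefore preserves the mean of $\phi$ and multiplies its variance by at most $\rho^2$. Averaging over $\bX$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We must show that
\[
\Delta:=2\I(\bX;\bY_D)-\lambda\norm{\bX}^2-\sum_i\frac{\norm{\bU_i}^2}{a_i}\le0 .
\]
If $A_1\le1$, this follows from $2\I(\bX;\bY_D)\le\norm{\bU}^2\le A_1\sum_i\norm{\bU_i}^2/a_i$.

Assume $A_1>1$, and let $p$ be the largest index with $A_p>1$. Set $A_{N+1}=z_{N+1}=0$. Then $\lambda>0$ and $z_1>\dots>z_p>z_{p+1}=0$. Also $a_i\le1$ for $i>p$.

\emph{Step 1: Decomposition of the relay energy.}
For $k<N$ let $w_k=a_k/(A_kA_{k+1})=1/A_{k+1}-1/A_k$. Expanding the squares shows that, for any random vectors $\bF$ and $\bB$,
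\begin{equation}
\label{eq:id}
\frac{\norm{\bF+\bB}^2}{A_k}+w_k\Big\|\bB-\frac{A_{k+1}}{a_k}\bF\Big\|^2=\frac{\norm{\bF}^2}{a_k}+\frac{\norm{\bB}^2}{A_{k+1}} .
\end{equation}
Let $\bB_k=\sum_{i\ge k}\bF_i$ and $\bD_k=\bB_{k+1}-(A_{k+1}/a_k)\bF_k$. Summing \eqref{eq:id} over $k<m$ gives, for $1\le m\le N$,
\begin{equation}
\label{eq:sumid}
\frac{\norm{\bB_1}^2}{A_1}+\sum_{k<m}w_k\norm{\bD_k}^2=\sum_{i<m}\frac{\norm{\bF_i}^2}{a_i}+\frac{\norm{\bB_m}^2}{A_m}\le\sum_{i=1}^N\frac{\norm{\bF_i}^2}{a_i}.
\end{equation}

For $k<p$ we have $w_k=z_k-z_{k+1}$. Define $\omega=(A_p-1)/a_p\in(0,1]$, so that $z_p=\omega a_p/A_p$. If $p<N$, then $z_p\le\omega w_p$ because $A_{p+1}\le1$. If $p=N$, then $\omega=z_p\le1/4$.

\emph{Step 2: Estimation errors.}
For $k\le p$ let $\xi_k=\sqrt{v_k/z_k}$ and $s_k=\xi_1+\dots+\xi_k$, with $s_0=0$.

For $z\in(z_1,1]$ we estimate $\bU$ by zero. This interval has length $1/A_1$, and on it
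\begin{equation}
\label{eq:m0}
\mmse(\bU|\bG_{\lambda/z})\le\norm{\bB_1}^2+\sum_iv_i .
\end{equation}

Now let $k\le p$, $z\in(z_{k+1},z_k]$ and $t=\lambda/z$. By \eqref{eq:hyp}, $g_i/t\le z/z_i\le1$ for all $i\le k$. We can therefore use Lemma~\ref{lem:est} and estimate $\bU$ by
\[
\sum_{i<k}f_{i,t}(\bG_t)+\frac{A_k}{a_k}f_{k,t}(\bG_t).
\]
The conditional mean of this estimate given $\bX$ is $\bB_1-\bD_k$. Its deviation $\bW$ from that mean satisfies
\[
\norm{\bW}\le\sqrt z\,\Big(s_{k-1}+\frac{A_k}{a_k}\xi_k\Big)
\]
by Lemma~\ref{lem:est} and the triangle inequality. The estimation error is $\bD_k+\sum_i\bV_i-\bW$. Its terms are orthogonal, because $\bD_k$ is a function of $\bX$, while $\bV_1,\dots,\bV_N,\bW$ are conditionally independent with zero mean given $\bX$. Integrating over $z$, we obtain
\begin{equation}
\label{eq:mk}
\int_{z_{k+1}}^{z_k}\mmse(\bU|\bG_{\lambda/z})\,dz\le(z_k-z_{k+1})\Big(\norm{\bD_k}^2+\sum_iv_i\Big)+\Theta_k,
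\end{equation}
where
\[
\Theta_k=\frac{z_k^2-z_{k+1}^2}{2}\Big(s_{k-1}+\frac{A_k}{a_k}\xi_k\Big)^2 .
\]

\emph{Step 3: Reduction to a quadratic form.}
We claim that $\Delta\le Q$, where
\begin{equation}
\label{eq:Q}
Q=\sum_{k<p}\Big[\Theta_k-\Big(\frac1{a_k}-1\Big)z_k\xi_k^2\Big]+2z_p^2s_{p-1}^2 .
\end{equation}
There are two cases, which differ in the treatment of the interval $(0,z_p]$.

\emph{Case A: $p\ge2$ and $\omega>1/2$.}
Here $p<N$ and $z_p\le w_p$. Apply Lemma~\ref{lem:int} with $\zeta=0$. By \eqref{eq:m0}, \eqref{eq:mk}, and \eqref{eq:sumid} with $m=p+1$,
\[
2\I(\bX;\bY_D)-\lambda\norm{\bX}^2\le\sum_i\frac{\norm{\bF_i}^2}{a_i}+\sum_iv_i+\sum_{k\le p}\Theta_k .
\]
Since $a_i\le1$ for $i>p$, it follows that $\Delta\le\sum_{k\le p}[\Theta_k-(1/a_k-1)z_k\xi_k^2]$. The term with $k=p$ equals
\[
\tfrac12(z_ps_{p-1}+\omega\xi_p)^2-\big(\omega(1-z_p)-z_p\big)\xi_p^2 .
\]
Because $p\ge2$, \eqref{eq:hyp} gives $z_p\le1/8$. For $1/2\le\omega\le1$ we then have
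\[
\omega(1-z_p)-z_p\ge\tfrac78\omega-\tfrac18\ge\tfrac23\omega^2 .
\]
Since $\frac12(x+y)^2\le2x^2+\frac23y^2$, the term with $k=p$ is at most $2z_p^2s_{p-1}^2$. Hence $\Delta\le Q$.

\emph{Case B: $p=1$ or $\omega\le1/2$.}
In this case we reveal the true observation of relay $p$. Let $\tau=\lambda/z_p\ge g_p$ and $G^*=(\bY_p,\bG_{\tau-g_p})$. The vector
\[
\tilde\bG=\big(\sqrt{g_p}\,\bY_p+\sqrt{\tau-g_p}\,\bG_{\tau-g_p}\big)/\sqrt\tau
\]
is a sufficient statistic of $G^*$ for $\bX$, and $(\bX,\tilde\bG)$ has the law of $(\bX,\bG_\tau)$. So $\I(\bX;G^*)=J(\tau)$, and Lemma~\ref{lem:int} applies with $\zeta=z_p$.

From $G^*$ we estimate $\bU$ by $\sum_{i<p}f_{i,\tau}(\tilde\bG)+(A_p/a_p)\bU_p$. The error is $\tilde\bD-\tilde\bW+\sum_{i<p}\bV_i$, where
\[
\tilde\bD=\sum_{i>p}\bU_i-\frac{A_{p+1}}{a_p}\bU_p,\qquad \tilde\bW=\sum_{i<p}\big(f_{i,\tau}(\tilde\bG)-\bF_i\big).
\]
Lemma~\ref{lem:est} gives $\norm{\tilde\bW}^2\le z_ps_{p-1}^2$. Each $\bV_i$ with $i<p$ is orthogonal to the other terms of the error.

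If $p=N$, then $\tilde\bD=0$, and we read $w_p\norm{\tilde\bD}^2$ as zero below. Suppose $p<N$. If $p=1$, then $\tilde\bW=0$ and $z_p\le w_p$. Otherwise $2z_p\le w_p$, and we use $\norm{\tilde\bD-\tilde\bW}^2\le2\norm{\tilde\bD}^2+2\norm{\tilde\bW}^2$. In all these cases,
\begin{equation}
\label{eq:mstar}
z_p\,\mmse(\bU|G^*)\le w_p\norm{\tilde\bD}^2+z_p\sum_{i<p}v_i+2z_p^2s_{p-1}^2 .
\end{equation}

Now combine \eqref{eq:int}, \eqref{eq:m0}, \eqref{eq:mk} for $k<p$, \eqref{eq:mstar}, and the equality in \eqref{eq:sumid} with $m=p$. We also use $1-z_p=1/A_p$ and $\norm{\bB_p}^2+\sum_{i\ge p}v_i=\norm{\sum_{i\ge p}\bU_i}^2$. This gives
\[
2\I(\bX;\bY_D)-\lambda\norm{\bX}^2\le\sum_{i<p}\Big(\frac{\norm{\bF_i}^2}{a_i}+v_i+\Theta_i\Big)+2z_p^2s_{p-1}^2+\frac{\norm{\sum_{i\ge p}\bU_i}^2}{A_p}+w_p\norm{\tilde\bD}^2 .
\]
By \eqref{eq:id} and the Cauchy--Schwarz inequality, the last two terms add up to at most $\sum_{i\ge p}\norm{\bU_i}^2/a_i$. Hence $\Delta\le Q$.

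\emph{Step 4: $Q\le0$.}
For $p=1$ we have $Q=0$, so let $p\ge2$. For $k<p$,
\[
w_k\frac{A_k}{a_k}=1-z_{k+1},\qquad w_k\frac{A_k^2}{a_k^2}=\frac1{a_k}+1-z_{k+1},\qquad \frac{z_k^2-z_{k+1}^2}2=w_k\Big(z_k-\frac{w_k}2\Big).
\]
Expanding the square in $\Theta_k$ therefore gives
\begin{align*}
\Theta_k-\Big(\frac1{a_k}-1\Big)z_k\xi_k^2={}&\Big(2z_k-z_kz_{k+1}-\tfrac12(1-z_{k+1})^2\Big)\xi_k^2\\
&+(z_k+z_{k+1})(1-z_{k+1})\,\xi_ks_{k-1}+\tfrac12(z_k^2-z_{k+1}^2)\,s_{k-1}^2 .
\end{align*}
Summation by parts gives
\[
\sum_{k<p}(z_k^2-z_{k+1}^2)s_{k-1}^2+z_p^2s_{p-1}^2=\sum_{k<p}z_{k+1}^2\big(\xi_k^2+2\xi_ks_{k-1}\big).
\]
Substituting both identities in \eqref{eq:Q}, we obtain
\[
Q=\sum_{k<p}\Big[\big(-\tfrac12+2z_k+z_{k+1}-z_kz_{k+1}\big)\xi_k^2+(z_k+z_{k+1}-z_kz_{k+1})\,\xi_ks_{k-1}\Big]+\tfrac32z_p^2s_{p-1}^2 .
\]

We drop the nonpositive terms containing $-z_kz_{k+1}$, and use $\xi_i\xi_k\le(\xi_i^2+\xi_k^2)/2$ in the cross terms. For the last term we use $s_{p-1}^2\le(p-1)\sum_{k<p}\xi_k^2$ and $(p-1)z_p\le1/4$. This gives $Q\le\sum_{k<p}\eta_k\xi_k^2$ with
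\[
\eta_k=-\frac12+2z_k+z_{k+1}+\frac{k-1}2(z_k+z_{k+1})+\frac12\sum_{k<m<p}(z_m+z_{m+1})+\frac38z_p .
\]
Since the $z_i$ decrease, $\frac{k-1}2(z_k+z_{k+1})\le\sum_{i<k}z_i$. Moreover,
\[
\frac12\sum_{k<m<p}(z_m+z_{m+1})=\sum_{m>k}z_m-\frac{z_{k+1}+z_p}2 .
\]
Therefore
\[
\eta_k\le-\frac12+\sum_iz_i+z_k+\frac{z_{k+1}}2\le-\frac12+2\sum_iz_i\le0
\]
by \eqref{eq:hyp}. Thus $\Delta\le Q\le0$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:cap}}
\label{app:cap}

\emph{Part (a).}
Let $(\lambda,a)$ minimize \eqref{eq:dual}, with $\lambda\le\Lambda$. Then $1/A_1\ge3/4$, so the $a_i$ are finite. Also $z_k\le\lambda/g_k$, so $\sum_kz_k\le1/4$. Theorem~\ref{thm:main} gives $2\I(\bX_S;\bY_D)\le nP\cL$ for every code of power $P$. The upper bound follows from Fano's inequality, and the lower bound is Proposition~\ref{prop:ach}.

\emph{Part (b).}
For $0<\lambda<g_1$, let $\bar a(\lambda)$ be the vector that makes all the constraints of \eqref{eq:dual} tight. Thus $\bar A_k=g_k/(g_k-\lambda)$, and
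\begin{equation}
\label{eq:abar}
\frac1{\bar a_k}=\frac{(g_k-\lambda)(g_{k+1}-\lambda)}{\lambda(g_{k+1}-g_k)}\quad(k<N),\qquad \frac1{\bar a_N}=1-\frac\lambda{g_N}.
\end{equation}
Let $b_k=-\frac{d}{d\lambda}(1/\bar a_k)$. Explicitly,
\[
b_k=\frac{g_kg_{k+1}/\lambda^2-1}{g_{k+1}-g_k}>0\quad(k<N),\qquad b_N=\frac1{g_N}.
\]
Condition \eqref{eq:simplex} says that $\sum_ib_ih_i\le1$ at $\lambda=\Lambda$.

We need two properties of these numbers. First,
\begin{equation}
\label{eq:bsum}
\sum_{i\ge k}b_i\bar a_i^2=\frac{d\bar A_k}{d\lambda}=\frac{\bar A_k^2}{g_k}.
\end{equation}
Second, the numbers $\theta_k=b_k\bar a_k$ decrease in $k$, because
\[
\theta_k=\frac1\lambda+\frac1{g_k-\lambda}+\frac1{g_{k+1}-\lambda}\quad(k<N),\qquad\theta_N=\frac1{g_N-\lambda}.
\]

Let $d(\lambda)$ be the maximum of $\lambda+\sum_k(1-\lambda/g_k)r_k$ under the constraints of \eqref{eq:primal} other than the source constraint. As in Appendix~\ref{app:ach}, $d(\lambda)$ equals the minimum in \eqref{eq:dual} with $\lambda$ held fixed, and the optimizers of these two problems satisfy \eqref{eq:kkt}.

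Take optimizers $(r,q)$ and $a$ at $\lambda=\Lambda$. Then $A_i\le\bar A_i$ for all $i$. If $r_k>0$, then $A_k=\bar A_k$, and summation by parts gives
\[
\sum_{i\ge k}b_i(a_i^2-\bar a_i^2)\ge2\sum_{i\ge k}\theta_i(a_i-\bar a_i)=2\sum_{i>k}(\theta_i-\theta_{i-1})(A_i-\bar A_i)\ge0 .
\]
Using \eqref{eq:simplex}, \eqref{eq:kkt} and \eqref{eq:bsum}, we conclude that
\[
1\ge\sum_ib_ih_i=\sum_k\frac{r_k}{\bar A_k^2}\sum_{i\ge k}b_ia_i^2\ge\sum_k\frac{r_k}{g_k}.
\]
For $\lambda\ge\Lambda$ it follows that
\[
d(\lambda)\ge d(\Lambda)+(\lambda-\Lambda)\Big(1-\sum_k\frac{r_k}{g_k}\Big)\ge d(\Lambda).
\]
Hence $d$ has a minimizer in $[0,\Lambda]$.

\emph{Part (c).}
The cut-set bound \cite[Theorem 15.10.1]{CT06} is the maximum over input distributions of
\[
\min_{\Omega\subseteq\{1,\dots,N\}}\I(X_S,X_{\Omega^c};Y_D,Y_\Omega|X_\Omega),
\]
where $\Omega$ is the set of relays on the destination side of the cut. Take Gaussian inputs with $X_S$ independent of the relay inputs, and scale all of them by $\sqrt P$. Normalized in the same way as $c$, the value of cut $\Omega$ tends as $P\to0$ to
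\begin{equation}
\label{eq:cut}
\E[X_S^2]\sum_{i\in\Omega}g_i+{\rm Var}\Big(\sum_i\sqrt{h_i}X_i\,\Big|\,X_\Omega\Big).
\end{equation}

Let $H=(\sum_i\sqrt{h_i})^2$. The normalized value of the cut $\Omega=\emptyset$ is at most $H$ for any inputs. If $H\le g_1$, then DF achieves $H$ and the bound is tight.

Suppose that $H>g_1$. Take an optimal pair for \eqref{eq:primal} and \eqref{eq:dual} with $\lambda\le\Lambda$. By \eqref{eq:kkt} and $h_1>0$, we have $r_1>0$. If all the other $r_k$ were zero, \eqref{eq:kkt} would give $H=r_1\le g_1$. Hence $r_m>0$ for some $m\ge2$.

Let $\Gamma_0,\dots,\Gamma_N$ and $X_S$ be independent standard Gaussian variables. For small $\delta>0$ set
\[
\sqrt{h_i}X_i=\sqrt{1-\delta}\,L_i+\sqrt{\delta h_i}\,\Gamma_0,\qquad L_i=\sum_{k\le i}\sqrt{q_{ik}}\,\Gamma_k .
\]
Each $L_i$ has variance $h_i$, so the inputs have unit power. The sum $\sum_iL_i=\sum_k\sqrt{r_k}\,\Gamma_k$ has variance $\cL$. Since $L_1$ and $L_m$ are not proportional, $\cL<H$. The cut $\Omega=\emptyset$ thus has value $(1-\delta)\cL+\delta H>\cL$.

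If $\Omega\ne\emptyset$ and $j=\max\Omega$, then \eqref{eq:cut} is at least $g_j+(1-\delta)\sum_{k>j}r_k$. Moreover,
\[
g_j\ge\sum_kr_k\frac{g_j}{g_k}>\sum_{k\le j}r_k .
\]
The last inequality is strict because $r_m>0$ when $j=1$, and because $r_1>0$ when $j\ge2$. For small $\delta$ every cut therefore exceeds $\cL=c$. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:closed}}
\label{app:closed}

By Theorem~\ref{thm:cap}, $c=\cL$ and \eqref{eq:dual} has a minimizer with $\lambda\le\Lambda$. If all the $r_k$ are positive, then \eqref{eq:kkt} shows that all the dual constraints are tight. Hence $\lambda>0$ and $a=\bar a(\lambda)$.

The pair $(\lambda,\bar a(\lambda))$ is feasible for every $\lambda\in(0,g_1)$. By \eqref{eq:abar} its objective value is $\gamma+\alpha/\lambda+\beta\lambda$. This is minimized at $\lambda=\sqrt{\alpha/\beta}\le\Lambda$, which gives the formula.

For the last claim, consider the gains with $g_1<\dots<g_N$ and $\alpha<\beta\Lambda^2$ for which $h_i/\bar a_i^2$ is strictly increasing in $i$ at $\lambda=\sqrt{\alpha/\beta}$. This is an open set. On it, the equations
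\begin{equation}
\label{eq:param}
h_i=\bar a_i^2\sum_{k\le i}\frac{r_k}{\bar A_k^2}
\end{equation}
define positive $r_k$. By \eqref{eq:bsum}, they imply
\begin{equation}
\label{eq:src}
\sum_k\frac{r_k}{g_k}=\sum_ib_ih_i=1-\beta+\frac\alpha{\lambda^2},
\end{equation}
and the right side equals one. Together with $q_{ik}=r_k\bar a_i^2/\bar A_k^2$, these rates are feasible for \eqref{eq:primal}. They are optimal because
\[
\lambda+\sum_i\frac{h_i}{\bar a_i}=\sum_kr_k\Big(\frac\lambda{g_k}+\frac1{\bar A_k}\Big)=\sum_kr_k .
\]

To see that the set is nonempty, choose any $\lambda\in(0,\Lambda)$ and any positive $r_k$ with $\sum_kr_k/g_k=1$. Define the $h_i$ by \eqref{eq:param}. Then \eqref{eq:src} gives $\alpha=\beta\lambda^2$, so these gains belong to the set. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:two}}
\label{app:two}

\emph{Part (a).}
For $N=2$, condition \eqref{eq:simplex} is \eqref{eq:two_cond}. The proof of Theorem~\ref{thm:cap}(c) gives the first case. It also shows that both layers are used in the second case. Corollary~\ref{cor:closed} then gives \eqref{eq:two_cap}.

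\emph{Part (b).}
Call $(r;x,y_1,y_2)$ attainable if the rate $rP/(2\ln2)-o(P)$ is achievable with source power $xP$ and received relay powers $y_1P$ and $y_2P$. By timesharing, the attainable vectors form a convex cone. Routing through a single relay attains
\[
\mathbf m_1=(g_1;1,g_1,0),\qquad\mathbf m_2=(g_2;1,0,g_2).
\]
For every $\epsilon>0$ there is a finite $K_\epsilon$ such that
\[
\mathbf m_3(\epsilon)=(g_2-\epsilon;\,1,\,K_\epsilon,\,g_2-g_1+\epsilon),\qquad\mathbf m_4(\epsilon)=(g_1+g_2-\epsilon;\,1,\,K_\epsilon,\,K_\epsilon)
\]
are also attainable, as we now explain.

Let the source send a Gaussian codeword with symbol power $\sigma$ during a fraction $P/\sigma$ of the time. A relay that amplifies these symbols in its own time slot, with overall power gain $\nu$, gives the destination a Gaussian channel of gain $g_i'=g_i\nu/(1+\nu)$. Its received power is $\nu(1+g_i\sigma)P/\sigma$. The relay stays silent in the vanishingly unlikely event that it would exceed a slightly larger power budget.

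If both relays amplify, the normalized rate is $\sigma^{-1}\ln(1+(g_1'+g_2')\sigma)$. Taking $\sigma$ small and $\nu$ large gives $\mathbf m_4(\epsilon)$.

For $\mathbf m_3(\epsilon)$, only relay 1 amplifies. Relay 2 decodes at normalized rate $\sigma^{-1}\ln(1+g_2\sigma)$ and sends a random bin index in the remaining time. The destination decodes within the bin using the amplified signal. A normalized bin rate of $\sigma^{-1}\ln[(1+g_2\sigma)/(1+g_1'\sigma)]$ suffices. Again take $\sigma$ small and $\nu$ large.

Suppose first that $h_2<g_2$. The constraints $r_1/g_1+r_2/g_2\le1$ and $r_2\le h_2$ give $\cL\le g_1+(1-g_1/g_2)h_2$. Use the combination
\[
(1-x-\delta)\,\mathbf m_1+x\,\mathbf m_2+\delta\,\mathbf m_3(\epsilon),\qquad x=\frac{h_2-\delta(g_2-g_1+\epsilon)}{g_2}.
\]
It meets the power constraints of the source and of relay 2. As $\delta\to0$, the power of relay 1 tends to $g_1(1-h_2/g_2)$, which is less than $h_1$ by hypothesis. The rate is
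\[
g_1+\Big(1-\frac{g_1}{g_2}\Big)h_2+\delta\Big[\frac{g_1(g_2-g_1)}{g_2}-\epsilon\Big(2-\frac{g_1}{g_2}\Big)\Big].
\]
This exceeds $\cL$ if we choose first $\epsilon$ and then $\delta$ small enough.

Suppose now that $h_2\ge g_2$, and note that $\cL\le g_2$. Let $\ell=2K_{g_1/2}/g_1$, and choose $\epsilon<\min\{g_1/2,\ g_1/(2\ell)\}$. Use the combination
\[
\big(1-(\ell+1)\delta\big)\,\mathbf m_2+\ell\delta\,\mathbf m_3(\epsilon)+\delta\,\mathbf m_4(g_1/2).
\]
The source power is one, the power of relay 2 is at most $g_2$, and the power of relay 1 is $O(\delta)$. The rate is $g_2+\delta(g_1/2-\ell\epsilon)>\cL$. Taking $\delta$ small completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:energy}}
\label{app:energy}

Let $k$ attain the minimum in \eqref{eq:estar}. Use DF with source power $P/g_k$, and power $Ph_i/H_k^2$ at each relay $i\ge k$. The rate is $\frac12\log_2(1+P)$ and the total power is $e_\star P$. Letting $P\to0$ gives $\cE_b\le2e_\star\ln2$.

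For the converse, take $\lambda=1/e_\star$ and $a_i=e_\star h_i$. The definition of $e_\star$ gives, for every $j$,
\[
z_j=\Big(1-\frac1{e_\star H_j}\Big)^+\le\frac1{e_\star g_j}.
\]
This is the first condition in \eqref{eq:hyp}, and \eqref{eq:econd} is the second. Theorem~\ref{thm:main} yields
\[
\norm{\bX_S}^2+\sum_i\norm{\bX_i}^2\ge2e_\star\,\I(\bX_S;\bY_D).
\]
Since $M\ge2$, Fano's inequality gives $\I(\bX_S;\bY_D)\ge(1-o(1))\ln M$ as the error probability vanishes. Hence $\cE_b\ge2e_\star\ln2$. The two sufficient conditions follow from $z_j\le1/(e_\star g_j)$ and $e_\star\ge1/H_1$.

Finally, let $k\ge2$. The cut-set lower bound on $\cE_b$ is the infimum of total power divided by the cut-set bound on the rate. It suffices to find inputs of total power less than $e_\star$ for which all the values \eqref{eq:cut} are at least one.

Let $\rho^2=g_1/(2g_k)$ and $\eta=\rho\delta\sqrt{h_1}$, with $\delta>0$ small. Let $\Gamma$ and $\Gamma'$ be independent standard Gaussian variables. Take $\E[X_S^2]=1/g_k$ and
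\[
X_1=\delta\big(\rho\,\Gamma+\sqrt{1-\rho^2}\,\Gamma'\big),\qquad X_i=\frac{\sqrt{(1-\eta)h_i}}{H_k}\,\Gamma\quad(i\ge k).
\]
The other relays are silent. There are three kinds of cuts.
\begin{itemize}
\item If $\Omega$ contains an index $i\ge k$, the value is at least $g_i/g_k\ge1$.
\item If $\Omega$ is any other nonempty set, the value is at least $g_1/g_k+(1-\eta)(1-\rho^2)$. This is at least one when $\eta\le\rho^2$.
\item If $\Omega=\emptyset$, the value is at least $(\sqrt{1-\eta}+\eta)^2\ge1$.
\end{itemize}
The total power is $e_\star-\eta/H_k+\delta^2$, which is less than $e_\star$ for small $\delta$. \hfill$\blacksquare$

\end{document}
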